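# Fixed-length lossy compression with perfect realism: the second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lossy code has perfect realism if its output has exactly the distribution of the source. We determine, up to $o(1/\sqrt n)$, the smallest rate of such a code at blocklength $n$ and excess-distortion probability $\epsilon$, for every rate of common randomness. The result covers all finite-alphabet memoryless sources, without uniqueness or differentiability assumptions, and the Gaussian source with mean-square error. The coefficient of $1/\sqrt n$ is generally not a Gaussian quantile. It is the smallest quantile attainable by coupling the Gaussian fluctuations of the source and of the reconstruction. The dispersion of the Gaussian source, which is $1/2$ in conventional compression, becomes $1/4$ without common randomness and $0$ with unlimited common randomness.

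**Index Terms:** achievability, common randomness, converse, dispersion, finite blocklength, optimal transport, rate-distortion-perception.

## I. Introduction

The rate-distortion-perception function gives the least rate at which a source can be reproduced within a given distortion by a decoder whose output is distributed like the source [1]–[4]. It is a limit for infinitely long blocks and does not say what rate is needed at blocklength $n$. In conventional lossy compression that question is answered by the dispersion [5], [6]. Zhou and Motani [7, Sec. 13.3.6] list the second-order analysis under a realism constraint as an open problem.

This paper solves the problem for perfect realism. We show that the minimum rate at which distortion $d$ is exceeded with probability at most $\epsilon$ satisfies

$$R(n,d,\epsilon)=R(d)+\frac{\vartheta(\epsilon)}{\sqrt n}+o\!\left(\frac1{\sqrt n}\right),\tag{1}$$

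and we give a single-letter formula for $\vartheta$. In the nondegenerate case, $\vartheta(\epsilon)$ is the smallest $(1-\epsilon)$-quantile of

$$\sigma_0N_0+\sigma_1N_1+\sigma_2N_2\tag{2}$$

over all couplings of two standard normal variables $N_1,N_2$, with $N_0$ standard normal and independent of both.

The variables $N_1$ and $N_2$ describe the empirical distributions of the source and of the reconstruction. Realism forces the second to fluctuate, but the encoder can decide how it fluctuates with the first. The variable $N_0$ comes from the decoder's private randomness, and no code can control it. The resulting dispersion is

$$V(d)=\sigma_0^2+(\sigma_1-\sigma_2)^2.\tag{3}$$

We evaluate (1) in three cases:

- finite alphabets with symmetric distortion and unlimited common randomness, where $\vartheta(\epsilon)\le0$ for every $\epsilon$;
- the equiprobable binary source, whose dispersion is zero in conventional compression but positive here when common randomness is scarce;
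- the Gaussian source with mean-square error.

Section II gives the definitions and introduces the tilted information for this problem. Section III reviews earlier work. Section IV proves nonasymptotic bounds, and Section V derives (1) from them. Sections VI and VII treat the binary and Gaussian sources.

## II. Preliminaries

Logarithms are natural. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $Q=1-\Phi$. The information density is $\imath_{X;U}=\log\frac{dP_{XU}}{d(P_X\times P_U)}$.

### A. Operational definitions

**Definition 1.** Fix a source distribution $P_X$, a target distribution $P_Y$ and a distortion measure $\mathsf d$. Let $K$ be equiprobable on $\{1,\dots,L\}$ and independent of $X$. An $(M,L,d,\epsilon)$ code consists of an encoder $P_{J|XK}$ with $J\in\{1,\dots,M\}$ and a decoder $P_{Y|JK}$ such that $Y\sim P_Y$ and $\mathbb P[\mathsf d(X,Y)>d]\le\epsilon$.

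**Definition 2.** In the block setting, $X^n\sim P_{\mathsf X}^n$, the target is $P_{\mathsf Y}^n$, and $\mathsf d(x^n,y^n)=\frac1n\sum_i\mathsf d(x_i,y_i)$. Fix a common randomness rate $R_c\in[0,\infty]$ and let $L=\lfloor e^{nR_c}\rfloor$. If $R_c=\infty$, then $K$ may be any random variable independent of $X^n$. We write $R(n,d,\epsilon)$ for the minimum of $\frac1n\log M$ over all such codes.

Perfect realism is the case $P_{\mathsf Y}=P_{\mathsf X}$. Allowing a general $P_{\mathsf Y}$ costs nothing.

### B. The single-letter problem

Except in Section VII and Theorem 3, we assume the following.

(a) The alphabets $\mathcal A,\mathcal B$ are finite, $P_{\mathsf X}$ and $P_{\mathsf Y}$ have full support, and $\mathsf d$ is finite-valued.

(b) $d_{\min}<d<d_{\max}$. Here $d_{\min}$ is the minimum of $\mathbb E\,\mathsf d(\mathsf X,\mathsf Y)$ over couplings of $P_{\mathsf X}$ and $P_{\mathsf Y}$, and $d_{\max}$ is its value for the independent coupling.

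Define

$$R(d)=\min\ \max\{I(\mathsf X;\mathsf U),\,I(\mathsf Y;\mathsf U)-R_c\},\tag{4}$$

where the minimum is over Markov chains $\mathsf X-\mathsf U-\mathsf Y$ with the given marginals and $\mathbb E\,\mathsf d(\mathsf X,\mathsf Y)\le d$.

We describe $\mathsf U$ by the law $\nu$ of the pair $(p,q)=(P_{\mathsf X|\mathsf U},P_{\mathsf Y|\mathsf U})$, which lies in the compact product $\Delta$ of two simplices. Write $\nu[h]=\int h\,d\nu$, and write $\mathbb E_{p,q}$ for expectation under $p\times q$. The functions

$$a=D(p\|P_{\mathsf X}),\qquad b=D(q\|P_{\mathsf Y})-R_c,\qquad c=\mathbb E_{p,q}\,\mathsf d$$

are continuous on $\Delta$. Put

$$\mathbb R(p',q',d')=\min\big\{\max(\nu[a],\nu[b]):\ \nu[p]=p',\ \nu[q]=q',\ \nu[c]\le d'\big\}.\tag{5}$$

Then $R(d)=\mathbb R(P_{\mathsf X},P_{\mathsf Y},d)$. Let $\mathcal O$ be the compact set of minimizers at this point. When $R_c=\infty$, every term involving $b$ or $R_c$ is deleted, and $\alpha=1$ below.

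The part of the distortion that is not a sum of a function of $x$ and a function of $y$ is

$$\tilde{\mathsf d}_{p,q}(x,y)=\mathsf d(x,y)-\langle q,\mathsf d(x,\cdot)\rangle-\langle p,\mathsf d(\cdot,y)\rangle+c(p,q).$$

Let $v(p,q)=\mathbb E_{p,q}\tilde{\mathsf d}_{p,q}^{\,2}$. Let $v_{\min}$ and $v_{\max}$ be the minimum and maximum of $\nu[v]$ over $\mathcal O$.

### C. Tilted information

**Definition 3.** A *tilt* consists of $\alpha\in[0,1]$, $\lambda\ge0$ and functions $f,g$ with $\mathbb Ef(\mathsf X)=R(d)$ and $\mathbb Eg(\mathsf Y)=0$, such that on $\Delta$

$$\delta(p,q):=\alpha a+(1-\alpha)b+\lambda(c-d)-\langle p,f\rangle-\langle q,g\rangle\ge0.\tag{6}$$

Its *tilted information* is $\jmath(x,y)=f(x)+g(y)$. The set of tilts is denoted by $\mathcal T$.

For $\alpha=1$, condition (6) says that $\mathbb E\,e^{\jmath(\mathsf X,y)+\lambda d-\lambda\mathsf d(\mathsf X,y)}\le1$ for all $y$. With $g=0$ this is Csiszár's condition [8], the property of the $d$-tilted information used in the converse of [5].

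For vectors $\xi,\eta$ whose coordinates sum to zero, and for real $z$, let

$$\Gamma(\xi,\eta,z)=\max_{\mathcal T}\ \{\langle\xi,f\rangle+\langle\eta,g\rangle+\lambda z\}.\tag{7}$$

**Lemma 1.** The set $\mathcal T$ is nonempty and compact, and every tilt has $\lambda\ge R(d)/(d_{\max}-d)>0$. For every tilt and every $\nu\in\mathcal O$ we have $\nu[\delta]=0$. As $t\downarrow0$, uniformly on bounded sets,

$$\mathbb R(P_{\mathsf X}+t\xi,\,P_{\mathsf Y}+t\eta,\,d-tz)=R(d)+t\,\Gamma(\xi,\eta,z)+o(t).\tag{8}$$

*Proof.* Appendix A. ∎

Fix a tilt and $(p,q)\in\Delta$. On the supports of $p$ and $q$, define

$$F(x)=\alpha\log\frac{p(x)}{P_{\mathsf X}(x)}+\lambda\langle q,\mathsf d(x,\cdot)\rangle-f(x),$$

$$G(y)=(1-\alpha)\log\frac{q(y)}{P_{\mathsf Y}(y)}+\lambda\langle p,\mathsf d(\cdot,y)\rangle-g(y).$$

Put $r_{p,q}(x,y)=F(x)-\langle p,F\rangle+G(y)-\langle q,G\rangle$ and $w(p,q)=\mathbb E_{p,q}r_{p,q}^2$.

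**Property 1.** Direct substitution gives

$$\alpha\log\frac{p(x)}{P_{\mathsf X}(x)}+(1-\alpha)\Big(\log\frac{q(y)}{P_{\mathsf Y}(y)}-R_c\Big)+\lambda(\mathsf d(x,y)-d)=\jmath(x,y)+\delta(p,q)+\lambda\tilde{\mathsf d}_{p,q}(x,y)+r_{p,q}(x,y).\tag{9}$$

**Property 2.** The function $w$ is continuous, and $\nu[w]=0$ for all $\nu\in\mathcal O$.

Continuity follows from that of $t\log t$ and $t\log^2t$ on $[0,1]$. If $\delta(p,q)=0$, then $(p,q)$ minimizes $\delta$. The first-order conditions within the supports say that $F$ and $G$ are constant there, so $w(p,q)=0$. By Lemma 1, $\delta=0$ holds $\nu$-almost surely.

## III. Prior work

### A. Coding theorems

Distribution-preserving quantization was studied by Li, Klejsa and Kleijn [1], and the general tradeoff with perception by Blau and Michaeli [2]. See [9] for a recent survey. The first-order result is the following.

**Theorem 1** (Coding theorem, [3], [4]). Under an average distortion constraint, the least asymptotically achievable rate is (4).

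Saldi, Linder and Yüksel [3] proved this for finite alphabets with distortion a power of a metric, and for the real line with squared error. Wagner [4] proved it for perfect realism on general alphabets under a uniform integrability condition, and evaluated (4) for the Gaussian source.

Theis and Wagner [10] gave a one-shot bound for variable-length codes with unlimited common randomness and average distortion. None of these results identifies the $1/\sqrt n$ term under excess distortion, and we know of no earlier result that does.

### B. Second-order refinements

Without an output constraint, Kostina and Verdú [5] and Ingber and Kochman [6] showed that the coefficient of $1/\sqrt n$ is $\sqrt V\,Q^{-1}(\epsilon)$. In [5], $V$ is identified as the variance of the $d$-tilted information. We follow [5] in basing the converse on a dual solution of the single-letter problem. Exact second-order results for problems with decoder side information have appeared recently [11], [12].

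At the other extreme, Yu [13] kept both marginals fixed but imposed no rate constraint. He proved a central limit theorem for the least excess-cost probability by reducing it to a coupling of empirical measures. That reduction is the precedent for the coupling in (2). With a rate constraint, the converse must also handle the auxiliary variable in (4), which produces the term $N_0$.

## IV. New finite blocklength bounds

### A. Converse bound

Given a block code, let $W=(J,K)$ and

$$p_i=P_{X_i|W,X^{i-1}},\qquad q_i=P_{Y_i|W,Y^{i-1}}.$$

The blocks $X^n$ and $Y^n$ are independent given $W$. Hence the law of $(X_i,Y_i)$ given $(W,X^{i-1},Y^{i-1})$ is $p_i\times q_i$. In particular,

$$\zeta_i=\tilde{\mathsf d}_{p_i,q_i}(X_i,Y_i)\quad\text{and}\quad r_i=r_{p_i,q_i}(X_i,Y_i)$$

are martingale differences, with conditional variances $v(p_i,q_i)$ and $w(p_i,q_i)$.

**Theorem 2** (Converse). For every block code and $\gamma>0$ there is an event $E$ with $\mathbb P[E]\ge1-\epsilon-2e^{-\gamma}$ on which

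$$\begin{aligned}&\textstyle\sum_i\log\frac{p_i(X_i)}{P_{\mathsf X}(X_i)}\le\log M+\gamma,\\&\textstyle\sum_i\log\frac{q_i(Y_i)}{P_{\mathsf Y}(Y_i)}-nR_c\le\log M+\gamma,\\&\textstyle\sum_i\mathsf d(X_i,Y_i)\le nd.\end{aligned}\tag{10}$$

On $E$, every tilt satisfies

$$\sum_i\big(\jmath(X_i,Y_i)+\lambda\zeta_i+r_i\big)\le\log M+\gamma.\tag{11}$$

*Proof.* Since $K$ is independent of $X^n$, the first sum in (10) equals

$$\log\frac{P_{J|X^nK}(J|X^n,K)}{P_{J|K}(J|K)}\le\log\frac1{P_{J|K}(J|K)}.$$

This exceeds $\log M+\gamma$ with probability at most $e^{-\gamma}$.

Since $Y^n\sim P_{\mathsf Y}^n$, the second sum is $\imath_{Y^n;W}\le\log\frac1{P_W(W)}$. This exceeds $\log(ML)+\gamma$ with probability at most $e^{-\gamma}$.

Let $E$ be the event (10). To obtain (11), sum (9) over $i$ and use $\delta\ge0$. ∎

### B. Achievability bound

The next bound holds on arbitrary standard alphabets. It is a one-shot form of the construction in [3], [4], which rests on soft covering and Cuff's likelihood encoder [14].

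**Theorem 3** (Achievability). Let $X-U-Y$ be a Markov chain with marginals $P_X$ and $P_Y$. There is an $(M,L,d,\epsilon)$ code with

$$\epsilon\le\mathbb P[\mathsf d(X,Y)>d]+\sqrt{\frac{\mathbb Ee^{\imath_{X;U}}}{M}}+\sqrt{\frac{\mathbb Ee^{\imath_{Y;U}}}{ML}}.\tag{12}$$

*Proof.* Draw independent codewords $U_{jk}\sim P_U$. Define a law $\tilde P$ by taking $(J,K)$ equiprobable and passing $U_{JK}$ independently through $P_{X|U}$ and $P_{Y|U}$. Let $\tau_1$ be the total variation distance between $\tilde P_{XK}$ and $P_X\times P_K$, and let $\tau_2$ be that between $\tilde P_Y$ and $P_Y$.

The density of $\tilde P_{X|K=k}$ with respect to $P_X$ is an average of $M$ independent terms $e^{\imath_{X;U}(x;U_{jk})}$, each of mean one. The Cauchy–Schwarz inequality therefore gives

$$2\,\mathbb E\tau_1\le\sqrt{\mathbb Ee^{\imath_{X;U}}/M},\qquad\text{and likewise}\qquad 2\,\mathbb E\tau_2\le\sqrt{\mathbb Ee^{\imath_{Y;U}}/(ML)}.$$

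Use the encoder $\tilde P_{J|XK}$ and the decoder $\tilde P_{Y|JK}$. The resulting joint law is within $\tau_1$ of $\tilde P$, so the output law is within $\tau_1+\tau_2$ of $P_Y$. As in [4], the decoder then applies a maximal coupling to make the output law exactly $P_Y$.

The excess-distortion probability is at most $\tilde P[\mathsf d(X,Y)>d]+2\tau_1+\tau_2$. Averaging over codebooks gives (12). ∎

*Remark 1.* Suppose $U=(T,U')$, where $T$ takes at most $m$ values and $\imath_{X;U'|T}\le A$ almost surely. Then $e^{\imath_{X;U}}\le e^A/P_T(T)$, so $\mathbb Ee^{\imath_{X;U}}\le me^A$. The same holds for $Y$.

## V. Second-order approximation

### A. Rate-dispersion function

As in [5], define

$$V(d)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{n\,(R(n,d,\epsilon)-R(d))^2}{2\log(1/\epsilon)}.\tag{13}$$

### B. Main result

**Definition 4.** A random triple $(\xi,\eta,Z)$ is *admissible* if:

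- $\xi$ is centered Gaussian with covariance $\operatorname{diag}(P_{\mathsf X})-P_{\mathsf X}P_{\mathsf X}^{\top}$;
- $\eta$ is centered Gaussian with covariance $\operatorname{diag}(P_{\mathsf Y})-P_{\mathsf Y}P_{\mathsf Y}^{\top}$;
- $Z=\sqrt S\,N_0$, where $S\in[v_{\min},v_{\max}]$ and $N_0$ is standard normal and independent of $(\xi,\eta,S)$.

The joint law of $(\xi,\eta,S)$ is otherwise arbitrary.

**Theorem 4** (Second-order approximation). Under (a) and (b), for every $R_c\in[0,\infty]$ and $0<\epsilon<1$, the expansion (1) holds with

$$\vartheta(\epsilon)=\inf\big\{s:\ \mathbb P[\Gamma(\xi,\eta,Z)>s]\le\epsilon\ \text{ for some admissible triple}\big\}.\tag{14}$$

*Remark 2.* The number $\vartheta(\epsilon)$ is finite, because $\Gamma$ is Lipschitz and admissible triples form a tight family. Thus Theorem 4 includes the strong converse.

*Remark 3.* The theorem is unchanged if the output law is only required to be within total variation $o(1)$ of $P_{\mathsf Y}^n$. A maximal coupling at the decoder restores the exact law and adds $o(1)$ to $\epsilon$, which does not affect the converse proof below.

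Call the problem *nondegenerate* if all tilts have the same $(\lambda,f,g)$ and $v_{\min}=v_{\max}$. In that case put

$$\sigma_0^2=\lambda^2v_{\min},\qquad\sigma_1^2=\operatorname{Var}f(\mathsf X),\qquad\sigma_2^2=\operatorname{Var}g(\mathsf Y).$$

Then (14) equals $\vartheta_\sigma(\epsilon)$, defined as the infimum of the $(1-\epsilon)$-quantile of (2) over couplings of $N_1$ and $N_2$.

**Theorem 5** (Evaluation of the quantile). Let $V=\sigma_0^2+(\sigma_1-\sigma_2)^2$.

1. $\vartheta_\sigma(\epsilon)\le\sqrt V\,Q^{-1}(\epsilon)$, and $\vartheta_\sigma(\epsilon)^2/(2\log\frac1\epsilon)\to V$ as $\epsilon\to0$. Hence (3) holds in the nondegenerate case.

2. If $\sigma_0=0$, then
$$\vartheta_\sigma(\epsilon)=\sup_{0<u<1-\epsilon}\{\sigma_1\Phi^{-1}(u)+\sigma_2\Phi^{-1}(1-\epsilon-u)\}.$$
If also $\sigma_1=\sigma_2$, this equals $-2\sigma_1Q^{-1}\big(\frac{1-\epsilon}2\big)$.

3. If $\sigma_0>0$ and $\sigma_1=\sigma_2>0$, then $\vartheta_\sigma(\epsilon)<\sqrt V\,Q^{-1}(\epsilon)$ for every $\epsilon$.

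*Proof.* Appendix E. The first formula in part 2 is the bound of Makarov and Rüschendorf [15], [16]. ∎

**Corollary 1** (Unlimited common randomness). If $R_c=\infty$, the problem is nondegenerate and $\sigma_0=0$. Under the joint law of $(\mathsf X,\mathsf Y)$ that attains (4),

$$\jmath(x,y)=\imath_{\mathsf X;\mathsf Y}(x;y)+\lambda\mathsf d(x,y)-\lambda d.\tag{15}$$

If moreover $P_{\mathsf X}=P_{\mathsf Y}$ and $\mathsf d$ is symmetric, then $V(d)=0$ and

$$R(n,d,\epsilon)=R(d)-\frac{2\sigma_1}{\sqrt n}\,Q^{-1}\Big(\frac{1-\epsilon}2\Big)+o\!\left(\frac1{\sqrt n}\right).\tag{16}$$

*Proof.* Take any tilt and any $\nu\in\mathcal O$. Since $\delta$ is now affine in $q$, for $\nu$-almost every $(p,q)$ it vanishes at $(p,1_y)$ whenever $q(y)>0$. The Gibbs variational principle then gives

$$p(x)=P_{\mathsf X}(x)\,e^{\jmath(x,y)+\lambda d-\lambda\mathsf d(x,y)}.$$

So $\mathsf d$ is a sum of a function of $x$ and a function of $y$ on $\mathcal A\times\operatorname{supp}q$, and $v(p,q)=0$.

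Multiplying by $q(y)$ and averaging gives (15) for the joint law $\pi=\nu[p\times q]$. By (15), $\pi$ does not depend on $\nu$. Two tilts with different $\lambda$ would make $\mathsf d$ such a sum on all of $\mathcal A\times\mathcal B$, contradicting $d_{\min}<d_{\max}$. Hence $(\lambda,f,g)$ is unique.

By data processing, $\pi$ has mutual information at most $R(d)$. In the symmetric case its transpose, with $\mathsf U=\mathsf Y$, therefore attains (4) and must equal $\pi$. Then $f-g$ is constant by (15), so $\sigma_1=\sigma_2$. Now apply Theorem 5. ∎

### C. Proof of Theorem 4

We use three auxiliary results. Let $T_{x^n}$ denote the type of $x^n$. For a block code, put

$$\xi_n=\sqrt n\,(T_{X^n}-P_{\mathsf X}),\qquad\eta_n=\sqrt n\,(T_{Y^n}-P_{\mathsf Y}),\qquad Z_n=\frac1{\sqrt n}\sum_i\zeta_i.$$

Let $\hat\nu_n$ be the empirical measure of the pairs $(p_i,q_i)$, and let $S_n=\hat\nu_n[v]$.

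The first lemma, proved in Appendix B, says that no code can correlate $Z_n$ with the two types.

**Lemma 2.** For any sequence of codes, if $(\xi_n,\eta_n,S_n,Z_n)$ converges in law to $(\xi,\eta,S,Z)$, then the law of $Z$ given $(\xi,\eta,S)$ is $\mathcal N(0,S)$.

The other two, proved in Appendices C and D, serve the achievability part.

**Lemma 3.** For every $s'>\vartheta(\epsilon)$ there are $s<s'$ and an admissible triple with $\mathbb P[\Gamma(\xi,\eta,Z)>s]<\epsilon$.

**Lemma 4.** Fix $B<\infty$ and $\nu^\star\in\mathcal O$. Let $P_{\mathsf X}+\xi/\sqrt n$ and $P_{\mathsf Y}+\eta/\sqrt n$ be $n$-types, and let $|\xi|,|\eta|,|z|\le B$. There is a Markov chain $X^n-U'-Y^n$, with $X^n$ and $Y^n$ equiprobable on the two type classes, such that almost surely

$$\max\{\imath_{X^n;U'},\ \imath_{Y^n;U'}-nR_c\}\le nR(d)+\sqrt n\,\Gamma(\xi,\eta,z)+o(\sqrt n),\tag{17}$$

$$\sum_i\mathsf d(X_i,Y_i)\le nd+\sqrt n\,(Z_n'-z).\tag{18}$$

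Here the law of $Z_n'$ is within Lévy distance $o(1)$ of $\mathcal N(0,\nu^\star[v])$. Both remainders are uniform in $(\xi,\eta,z)$.

*Proof of the converse part.* Suppose that codes with $\log M\le nR(d)+s\sqrt n$ exist along a subsequence. We show that $s\ge\vartheta(\epsilon)$. Apply Theorem 2 with $\gamma=\log n$, and call its event $E_n$.

*Step 1: the posteriors are nearly optimal on $E_n$.* After subtracting conditional means, each of the three sums in (10) is a martingale with variance $O(n)$. The same is true of the letter counts of $X^n$ and $Y^n$. Therefore $\hat\nu_n[p]\to P_{\mathsf X}$ and $\hat\nu_n[q]\to P_{\mathsf Y}$ in probability, and on $E_n$

$$\max(\hat\nu_n[a],\hat\nu_n[b])\le R(d)+o_P(1),\qquad\hat\nu_n[c]\le d+o_P(1).$$

Any weak limit of measures that satisfy these constraints with vanishing slack belongs to $\mathcal O$. By compactness, for each weak neighborhood of $\mathcal O$, the probability that $E_n$ occurs and $\hat\nu_n$ lies outside it tends to zero.

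Consequently, on $E_n$ the distance from $S_n$ to $[v_{\min},v_{\max}]$ is $o_P(1)$. By Property 2, $\hat\nu_n[w]=o_P(1)$ on $E_n$ for each fixed tilt.

*Step 2: the terms $r_i$ are negligible.* Multiply $r_i$ by the predictable indicator of $\{\sum_{j\le i}w(p_j,q_j)\le\kappa n\}$ and apply Chebyshev's inequality. For all $t,\kappa>0$,

$$\mathbb P\Big[\big|\textstyle\sum_ir_i\big|>t\sqrt n,\ \hat\nu_n[w]\le\kappa\Big]\le\kappa/t^2.$$

Hence $\sum_ir_i=o_P(\sqrt n)$ on $E_n$. Inequality (11) now gives, for each tilt,

$$\langle\xi_n,f\rangle+\langle\eta_n,g\rangle+\lambda Z_n\le s+o_P(1)\quad\text{on }E_n.\tag{19}$$

*Step 3: passage to the limit.* The vectors $(\xi_n,\eta_n,S_n,Z_n,1_{E_n})$ are tight. Let $(\xi,\eta,S,Z,I)$ be a subsequential limit in law. Then $\mathbb P[I=1]\ge1-\epsilon$. Since both blocks are i.i.d., $\xi$ and $\eta$ have the laws required in Definition 4.

On $\{I=1\}$ we have $S\in[v_{\min},v_{\max}]$. Applying (19) to a countable dense subset of $\mathcal T$ shows that also $\Gamma(\xi,\eta,Z)\le s$ there.

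By Lemma 2, we may write $Z=\sqrt S\,N_0$ with $N_0$ standard normal and independent of $(\xi,\eta,S)$. Replace $S$ by its nearest point in $[v_{\min},v_{\max}]$, which changes nothing on $\{I=1\}$. The result is an admissible triple with $\mathbb P[\Gamma>s]\le\epsilon$. ∎

*Proof of the achievability part.* Fix $s'>\vartheta(\epsilon)$, and take $s$ and $(\xi,\eta,Z)$ from Lemma 3. Define the continuous function

$$z_s(\xi,\eta)=\min_{\mathcal T}\frac{s-\langle\xi,f\rangle-\langle\eta,g\rangle}{\lambda}.\tag{20}$$

Then $\Gamma(\xi,\eta,z)\le s$ if and only if $z\le z_s(\xi,\eta)$. Let

$$e(z)=\min_{v_{\min}\le u\le v_{\max}}\mathbb P[\sqrt u\,N_0>z].$$

This function is nonincreasing. The minimum is attained at $v_{\min}$ for $z\ge0$ and at $v_{\max}$ for $z<0$, as with the two extreme dispersions in channel coding [17].

We have $\mathbb E\,e(z_s(\xi,\eta))\le\mathbb P[\Gamma>s]<\epsilon$. Choose $B$ so large that

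$$\mathbb E\,e(z_s(\xi,\eta))+\mathbb P[|\xi|\ge B]+\mathbb P[|\eta|\ge B]<\epsilon.\tag{21}$$

Choose $\kappa>0$ with $s+2\kappa\max_{\mathcal T}\lambda<s'$.

By the central limit theorem, Skorokhod's representation and gluing, we can couple the type of a $P_{\mathsf X}^n$ block with the type of a $P_{\mathsf Y}^n$ block so that $(\xi_n,\eta_n)\to(\xi,\eta)$ in probability. Let $T$ be this pair of types. Given $T$, generate $(X^n,U',Y^n)$ as follows.

- If $|\xi_n|,|\eta_n|\le B$, put $z=z_s(\xi_n,\eta_n)+\kappa$. Use Lemma 4 with $z+\kappa$ in place of $z$, and with a $\nu^\star$ for which $\nu^\star[v]$ attains $e(z)$.
- Otherwise let $U'$ be constant, and draw the two blocks independently and uniformly from their type classes.

Then $X^n\sim P_{\mathsf X}^n$, $Y^n\sim P_{\mathsf Y}^n$, and $X^n-(T,U')-Y^n$.

In the first case, (18) bounds the conditional excess-distortion probability by $e(z)+o(1)$. Since $e$ is nonincreasing and $z_s$ is continuous, the limit superior of the overall excess-distortion probability is at most the left side of (21).

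Finally, apply Theorem 3 with $U=(T,U')$ and $M=\lfloor e^{nR(d)+s'\sqrt n}\rfloor$. If $R_c=\infty$, take $L=|\mathcal B|^n$. The variable $T$ takes polynomially many values, and $\Gamma(\xi_n,\eta_n,z+\kappa)\le s+2\kappa\max_{\mathcal T}\lambda<s'$. By (17) and Remark 1, the last two terms of (12) vanish. So the excess-distortion probability is below $\epsilon$ for all large $n$. ∎

## VI. Binary memoryless source

In this section $P_{\mathsf X}=P_{\mathsf Y}$, the distortion is the bit error rate, and $h$ is the binary entropy function.

### A. Equiprobable source

Let $C(t)=\log2-h(\frac{1-t}2)$. For $0<d<\frac12$ and $0\le R_c<h(d)$, there is a unique pair $u_1,u_2\in(0,1)$ with

$$u_1u_2=1-2d,\qquad C(u_2)-C(u_1)=R_c.$$

**Theorem 6** (Gaussian approximation, equiprobable binary source). In this range,

$$R(n,d,\epsilon)=C(u_1)+\sqrt{\frac{V(d)}n}\,Q^{-1}(\epsilon)+o\!\left(\frac1{\sqrt n}\right),$$

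where

$$V(d)=\frac{(1-u_1^2)(1-u_2^2)}{\left(\dfrac{u_2}{\operatorname{artanh}u_1}+\dfrac{u_1}{\operatorname{artanh}u_2}\right)^2}>0.$$

*Proof.* Use the alphabet $\{\pm1\}$, and let $t_1,t_2$ be the means of $p,q$. Then $a=C(t_1)$, $b=C(t_2)-R_c$ and $c=(1-t_1t_2)/2$.

The function $C(t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}$ is increasing and strictly convex in $t^2$. Suppose a feasible $\nu$ has $\max(\nu[a],\nu[b])\le C(u_1)$. Jensen's inequality gives $\nu[t_j^2]\le u_j^2$, and the Cauchy–Schwarz inequality gives $1-2d\le\nu[t_1t_2]\le u_1u_2$. Equality holds throughout, so $\nu$ is equiprobable on $\pm(u_1,u_2)$. This law is feasible, so it is the only minimizer and $R(d)=C(u_1)$.

For any tilt, the gradient of $\delta$ vanishes at both points. Adding and subtracting these conditions shows that $f$ and $g$ are constant, and that

$$\alpha\operatorname{artanh}u_1=\frac{\lambda u_2}2,\qquad(1-\alpha)\operatorname{artanh}u_2=\frac{\lambda u_1}2.$$

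These equations determine $\lambda$, and $\sigma_1=\sigma_2=0$.

Finally, $\tilde{\mathsf d}=-\frac12(x-t_1)(y-t_2)$, so $v_{\min}=v_{\max}=\frac14(1-u_1^2)(1-u_2^2)$. Apply Theorem 4. ∎

### B. Biased source

Let the bias be $\beta\in(0,1)$, and let $0<d<2\beta(1-\beta)$ and $R_c=\infty$. The optimal joint law gives mass $d/2$ to each of the two mismatched pairs. By (15), the expansion (16) holds with

$$2\sigma_1=\sqrt{\beta(1-\beta)}\,\left|\log\frac{(\beta-d/2)(1-\beta)^2}{(1-\beta-d/2)\,\beta^2}\right|.$$

## VII. Gaussian memoryless source

Let $P_{\mathsf X}=P_{\mathsf Y}=\mathcal N(0,1)$, $\mathsf d(x,y)=(x-y)^2$ and $0<d<2$. Other variances follow by scaling. Here $R=R(d)$ is the solution of [4]

$$u_1u_2=1-\frac d2,\qquad u_1^2=1-e^{-2R},\qquad u_2^2=1-e^{-2(R+R_c)}.$$

Let $\omega$ be the uniform law on the unit sphere of $\mathbb R^n$. Let $\Theta(m_1,m_2)$ be the inner product of two independent points drawn uniformly from concentric caps of measures $1/m_1$ and $1/m_2$. A cap of measure $0$ is understood as its center.

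**Theorem 7** (Converse, Gaussian source). Every block code satisfies, for all $\gamma>0$,

$$\epsilon\ge\mathbb P\big[|X^n|^2+|Y^n|^2-2|X^n||Y^n|\,\Theta(Me^\gamma,MLe^\gamma)>nd\big]-2e^{-\gamma},\tag{22}$$

where $\Theta$ is independent of the two norms, and $L=\infty$ if $R_c=\infty$.

*Proof.* Given $(W,|X^n|,|Y^n|)$, the directions of $X^n$ and $Y^n$ are independent.

The direction of $X^n$ is uniform and independent of $(|X^n|,K)$. By Bayes' rule, its conditional density with respect to $\omega$ is at most $1/P(J\mid|X^n|,K)$. This is at most $m_1=Me^\gamma$ outside an event of probability $e^{-\gamma}$.

By realism, the direction of $Y^n$ is uniform and independent of $|Y^n|$. Its conditional density is at most $1/P(W\mid|Y^n|)$. This is at most $m_2=MLe^\gamma$ outside an event of probability $e^{-\gamma}$.

The conditional success probability is the integral of a nondecreasing function of the inner product against these two densities. Maximizing over each density in turn, we may take them uniform on sets of measures $1/m_1$ and $1/m_2$. The spherical rearrangement inequality [18] states that such an integral does not decrease when the two sets are replaced by concentric caps of the same measures. This gives (22).

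If $R_c=\infty$, condition also on the direction of $Y^n$. The best set for $X^n$ is then a cap centered at that direction. ∎

Put

$$\mu=\frac{u_2(1-u_1^2)}{u_1}+\frac{u_1(1-u_2^2)}{u_2},\qquad\sigma_0=\frac{\sqrt{(1-u_1^2)(1-u_2^2)}}{\mu},\qquad\sigma_1=\sigma_2=\frac d{2\sqrt2\,\mu}.\tag{23}$$

**Theorem 8** (Second-order approximation, Gaussian source). For $0<\epsilon<1$, the expansion (1) holds with $\vartheta=\vartheta_\sigma$ and $\sigma$ given by (23). For $R_c<\infty$,

$$V(d)=\frac{(e^{2R}-1)(e^{2(R+R_c)}-1)}{(e^{2R}+e^{2(R+R_c)}-2)^2},$$

which equals $\frac14$ at $R_c=0$. For $R_c=\infty$ we have $V(d)=0$ and

$$R(n,d,\epsilon)=\frac12\log\frac1{d(1-d/4)}-\sqrt{\frac2n}\;\frac{2-d}{4-d}\;Q^{-1}\Big(\frac{1-\epsilon}2\Big)+o\!\left(\frac1{\sqrt n}\right).$$

*Proof.* Let $h_1,h_2$ be the components of the two random points along the common center of the caps. Then

$$\Theta=h_1h_2+\sqrt{(1-h_1^2)(1-h_2^2)}\;\Theta',$$

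where $\Theta'$ is independent of $(h_1,h_2)$ and $\sqrt n\,\Theta'$ converges in law to $\mathcal N(0,1)$.

A coordinate of a uniform point has density proportional to $(1-t^2)^{(n-3)/2}$. So the cap at height $t$ has measure $\exp(\frac n2\log(1-t^2)+O(\log n))$, locally uniformly in $t\in(0,1)$.

Let $\log m_1=nR+s\sqrt n+o(\sqrt n)$ and $m_2=m_1L$. The cap estimate gives

$$h_j=u_j+\frac{1-u_j^2}{u_j}\,\frac s{\sqrt n}+o_P(n^{-1/2}).$$

If $R_c=\infty$, this holds with $u_2=1$, both for $L=\infty$ and for $L=\lceil e^{n^2}\rceil$.

Suppose that $\big((|X^n|^2-n)/\sqrt{2n},\,(|Y^n|^2-n)/\sqrt{2n}\big)$ converges in law to $(N_1,N_2)$. A Taylor expansion shows that

$$\frac{|X^n|^2+|Y^n|^2-2|X^n||Y^n|\Theta-nd}{2\mu\sqrt n}\ \Longrightarrow\ \sigma_0N_0+\sigma_1N_1+\sigma_2N_2-s.\tag{24}$$

*Converse.* Suppose codes with $\log M\le nR+s\sqrt n$ exist along a subsequence. By adding unused messages we may assume equality up to $o(\sqrt n)$. Pass to a further subsequence along which the normalized norms converge jointly. Then (22) with $\gamma=\log n$, together with (24), shows that (2) exceeds $s$ with probability at most $\epsilon$. Hence $s\ge\vartheta_\sigma(\epsilon)$.

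*Achievability.* Let $s'>\vartheta_\sigma(\epsilon)$. The proof of Lemma 3 applies to $\Gamma=\sigma_1\xi+\sigma_2\eta+z$ with scalar standard normal $\xi,\eta$ and $v_{\min}=v_{\max}=\sigma_0^2$. It gives a coupling $(N_1,N_2)$ and, after a slight increase of the threshold, some $s<s'$ such that (2) is at least $s$ with probability less than $\epsilon$.

Let $T=(\lceil n\Phi(N_1)\rceil,\lceil n\Phi(N_2)\rceil)$. Divide the range of the $\chi_n$ law into $n$ equiprobable intervals. Given $T$, draw the two norms independently from that law, conditioned on the intervals that $T$ indicates.

Independently, draw $U'\sim\omega$. Draw the two directions independently and uniformly from the caps around $U'$ of measures $1/m_1$ and $1/m_2$, where $m_1=e^{nR+s\sqrt n}$ and $m_2=m_1L$. If $R_c=\infty$, take $L=\lceil e^{n^2}\rceil$.

Both blocks are standard Gaussian, and their normalized norms converge to $(N_1,N_2)$. By (24), the excess-distortion probability has limit superior below $\epsilon$. By Remark 1, with $U=(T,U')$,

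$$\mathbb Ee^{\imath_{X^n;U}}\le n^2m_1,\qquad\mathbb Ee^{\imath_{Y^n;U}}\le n^2m_2.$$

Theorem 3 with $M=\lfloor e^{nR+s'\sqrt n}\rfloor$ completes the proof of (1). The explicit formulas follow from (23) and Theorem 5. ∎

By parts 2 and 3 of Theorem 5, the usual approximation $\sqrt{V(d)}\,Q^{-1}(\epsilon)$ strictly overestimates the second-order coefficient of this source, for every $R_c$ and every $\epsilon$.

## VIII. Conclusion

We have found the second-order term of lossy compression with perfect realism for all finite memoryless sources at interior distortion levels and for the Gaussian source, at every rate of common randomness. The fluctuations of the reconstruction can be used to offset those of the source, while those caused by the decoder's private randomness cannot be offset. We have not determined the order of the remainder, nor treated continuous sources other than the Gaussian or perception constraints that stay bounded away from zero.

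## Appendix A: Proof of Lemma 1

Mixing feasible laws shows that $\mathbb R$ is convex. It is finite whenever $d'$ is at least the optimal transport cost between $p'$ and $q'$. That cost is continuous, so $\mathbb R$ is finite near $(P_{\mathsf X},P_{\mathsf Y},d)$.

Its subdifferential at that point is therefore nonempty and compact, and its directional derivative is the support function of the subdifferential [19, Thm. 23.4]. The difference quotients are convex, so they converge locally uniformly.

With the normalization in Definition 3, $(f,g,-\lambda)$ is a subgradient exactly when

$$\mathbb R(p',q',d')\ge\langle p',f\rangle+\langle q',g\rangle-\lambda(d'-d)\quad\text{for all }(p',q',d').\tag{25}$$

Integrating (6) shows that every tilt satisfies (25).

Conversely, suppose (25) holds. Then $\lambda\ge0$, since $\mathbb R$ is nonincreasing in $d'$. Evaluating (25) at $(\nu[p],\nu[q],\nu[c])$ gives $\max_{\alpha\in[0,1]}\nu[\delta]\ge0$ for every $\nu$. By the minimax theorem, a single $\alpha$ works for all $\nu$, which is (6). This proves (8) and the compactness of $\mathcal T$.

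If $\nu[a]=0$, then $p=P_{\mathsf X}$ almost surely and $\nu[c]=d_{\max}>d$. Hence $R(d)>0$. Evaluating (6) at $(P_{\mathsf X},P_{\mathsf Y})$ gives the bound on $\lambda$. For $\nu\in\mathcal O$, we have $0\le\nu[\delta]\le R(d)-R(d)=0$. ∎

## Appendix B: Proof of Lemma 2

We combine McLeish's product martingale [20] with the four-cycle (box) norm [21]. Fix a real $t$, let $\bar c$ bound $|\tilde{\mathsf d}|$, and define

$$\mathcal E(X^n,Y^n)=\prod_{i=1}^n\Big(1+\frac{\mathrm it\zeta_i}{\sqrt n}\Big),\qquad H=\mathcal E-1.$$

The dependence on $W$ is suppressed. This product and all its partial products have modulus at most $e^{t^2\bar c^2/2}$.

The blocks are independent given $W$, and $\tilde{\mathsf d}_{p,q}$ has mean zero in each argument separately. Therefore

$$\mathbb E[\mathcal E\mid W,X^n]=\mathbb E[\mathcal E\mid W,Y^n]=1.\tag{26}$$

Given $W$, let $X,X'$ be copies of $X^n$ and let $Y,Y'$ be copies of $Y^n$, all four independent. For functions $A(W,X^n)$ and $B(W,Y^n)$ of modulus at most one, two applications of the Cauchy–Schwarz inequality give

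$$|\mathbb E[HAB]|^4\le\mathbb E\big[H(X,Y)\,\overline{H(X',Y)}\;\overline{H(X,Y')}\,H(X',Y')\big].\tag{27}$$

Expand the right side using $H=\mathcal E-1$. The terms correspond to subsets of the edges of a four-cycle with vertices $X,Y,X',Y'$. Every nonempty proper subset has a vertex of degree one, which can be integrated out by (26). Repeating this shows that every proper subset has expectation $1$. So the right side of (27) equals $\mathbb E\Pi-1$, where $\Pi$ is the product of all four factors $\mathcal E$ or $\overline{\mathcal E}$.

Now consider the four factors of $\Pi$ with index $i$. Condition on $W$ and on the first $i-1$ letters of all four blocks, and expand. The same degree-one argument removes every term except the constant and the product of all four $\zeta_i$'s. The conditional expectation is thus within $t^4\bar c^4/n^2$ of $1$. Since the partial products are bounded, summing over $i$ gives $\mathbb E\Pi=1+O(1/n)$. Hence, uniformly in $A$ and $B$,

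$$\mathbb E[HAB]=O(n^{-1/4}).\tag{28}$$

The function $v$ is a polynomial in $(p,q)$. For each fixed $k$, $S_n^k$ is therefore a linear combination of products $AB$ whose coefficients have bounded absolute sum. By (28), for all vectors $\theta,\theta'$,

$$\mathbb E\big[H\,S_n^k\,e^{\mathrm i\langle\theta,\xi_n\rangle+\mathrm i\langle\theta',\eta_n\rangle}\big]\to0.$$

Also $\mathcal E=\exp\big(\mathrm itZ_n+\frac{t^2}{2n}\sum_i\zeta_i^2+O(n^{-1/2})\big)$, and $\frac1n\sum_i\zeta_i^2-S_n\to0$ in $L^2$. Passing to the limit,

$$\mathbb E\big[(e^{\mathrm itZ+t^2S/2}-1)\,S^k\,e^{\mathrm i\langle\theta,\xi\rangle+\mathrm i\langle\theta',\eta\rangle}\big]=0$$

for all $k,\theta,\theta'$. Since $S$ is bounded, this implies $\mathbb E[e^{\mathrm itZ}\mid\xi,\eta,S]=e^{-t^2S/2}$. ∎

## Appendix C: Proof of Lemma 3

Choose $s_0<s<s'$ and an admissible triple with $\mathbb P[\Gamma>s_0]\le\epsilon$.

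Suppose first that $v_{\max}>0$. With the notation (20), reset $S$ to $v_{\max}$ on the event $\{z_{s_0}(\xi,\eta)<0\}$. This does not increase $\mathbb P[\Gamma>s_0]$. Now the probability of $\{\Gamma>s_0\}$ given $(\xi,\eta,S)$ is positive only where $S>0$. There it decreases strictly when $s_0$ is raised to $s$. Hence $\mathbb P[\Gamma>s]<\epsilon$.

Suppose now that $v_{\max}=0$. Let $\pi$ be the law of $(\xi,\eta)$ restricted to $\{\Gamma\le s_0\}$. We may assume that its mass is $m=1-\epsilon$, since otherwise we are done. Its marginals satisfy $\pi_j\le\gamma_j$, where $\gamma_1,\gamma_2$ are the laws of $\xi,\eta$.

Use the norms in which the $\gamma_j$ are standard Gaussian on their supports. For $t>0$, let $A^t$ be the closed $t$-neighborhood of $A$, and let $\kappa=\Phi(\Phi^{-1}(m)+t)/m>1$. The Gaussian isoperimetric inequality [22] and the log-concavity of $\Phi$ give

$$\gamma_j(A^t)\ge\Phi\big(\Phi^{-1}(\gamma_j(A))+t\big)\ge\kappa\min\{\gamma_j(A),m\}\ge\kappa\,\pi_j(A).$$

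Strassen's theorem [23, Thm. 11] states that two probability measures have a coupling supported on a closed relation if the first measure of each set is at most the second measure of its image under the relation. Apply it to $\gamma_j$ and to $\kappa\pi_j$, completed by a dummy point that is related to every point. It yields a Markov kernel that moves points by at most $t$ and maps $\kappa\pi_j$ to a measure dominated by $\gamma_j$.

Apply the two kernels to the two coordinates of $\kappa\pi$. Since $\Gamma$ is Lipschitz, for small $t$ the resulting measure is supported on $\{\Gamma\le s\}$. Its mass is $\kappa m>1-\epsilon$. Adding the normalized product of the leftover marginals completes it to a coupling of $\gamma_1$ and $\gamma_2$. ∎

## Appendix D: Proof of Lemma 4

*Choice of the test channel.* Put $t=n^{-1/4}$. Let $\nu'$ attain $\mathbb R(P_{\mathsf X}+t\xi,P_{\mathsf Y}+t\eta,d-tz)$, and let $\nu=(1-t)\nu^\star+t\nu'$. The barycenter of $\nu$ is the given pair of types. By (8),

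$$\max(\nu[a],\nu[b])\le R(d)+\frac{\Gamma(\xi,\eta,z)+o(1)}{\sqrt n},\qquad\nu[c]\le d-\frac z{\sqrt n},\qquad\nu[v]=\nu^\star[v]+o(1).\tag{29}$$

By Carathéodory's theorem, we may preserve the barycenter and these four integrals while assuming that $\nu$ has at most $|\mathcal A|+|\mathcal B|+3$ atoms $(p_u,q_u)$, with weights $\nu_u$.

*Rounding.* Round down every entry of the table $n\nu_up_u(x)q_u(y)$. The resulting deficits in the $x$-marginal and the $y$-marginal are nonnegative integers with the same bounded total. Pair them arbitrarily and add them to one value of $u$.

This gives block lengths $n_u$ summing to $n$, and $n_u$-types $\hat p_u,\hat q_u$ whose weighted averages are the two given types. Every entry has changed by $O(1)$. The functions $c$ and $v$ are Lipschitz, and entropy has modulus of continuity $O(t\log\frac1t)$. Therefore

$$\sum_un_u\,k(\hat p_u,\hat q_u)=n\,\nu[k]+O(\log n)\qquad\text{for }k\in\{a,b,c,v\}.\tag{30}$$

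*Information densities.* Let $U'$ be equiprobable among sequences of composition $(n_u)$. Given $U'$, draw $X^n$ and $Y^n$ independently and uniformly among sequences that have types $\hat p_u$ and $\hat q_u$, respectively, on the positions where $U'$ equals $u$. By symmetry, each block is equiprobable on its type class.

Counting sequences gives

$$\imath_{X^n;U'}\le\sum_un_uD(\hat p_u\|T_{X^n})+O(\log n)\le\sum_un_uD(\hat p_u\|P_{\mathsf X})+O(\log n).$$

The same holds for $Y^n$. With (29) and (30), this proves (17).

*Distortion.* The total distortion is a sum of boundedly many independent terms, one for each $u$. Each has the form $\sum_{i\le n_u}\mathsf d(x_i,y_{\pi(i)})$ with $\pi$ a uniform permutation. Its mean is $n_uc(\hat p_u,\hat q_u)$. Its variance is

$$s_u^2=\frac{n_u^2}{n_u-1}\,v(\hat p_u,\hat q_u)=n_uv(\hat p_u,\hat q_u)+O(1),$$

with $s_u=0$ when $n_u\le1$.

Bolthausen's theorem [24] bounds the Kolmogorov distance between the standardized term and $\mathcal N(0,1)$ by an absolute constant times $\sum_{i,j}|\tilde{\mathsf d}(x_i,y_j)|^3/(n_us_u^3)$. This is $O(1/s_u)$.

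Use this bound when $s_u\ge n^{1/4}$, and Chebyshev's inequality otherwise. In both cases the centered term divided by $\sqrt n$ is within Lévy distance $o(1)$ of $\mathcal N(0,s_u^2/n)$. Adding the terms and using (29) and (30) proves (18). ∎

## Appendix E: Proof of Theorem 5

*Part 1.* The coupling $N_2=-N_1$ gives the upper bound.

For the lower bound, assume $\sigma_1\ge\sigma_2$. For every coupling and all $t,u\ge0$,

$$\mathbb P[N_1\ge t,\ N_2\ge-t-1,\ N_0\ge u]\ge(Q(t)-Q(t+1))\,Q(u)\ge\varphi(t+1)\varphi(u+1).$$

On this event, (2) is at least $(\sigma_1-\sigma_2)t+\sigma_0u-\sigma_2$.

If $V>0$, take $(t,u)=r(\sigma_1-\sigma_2,\sigma_0)/\sqrt V$. Then $\vartheta_\sigma(\epsilon)\ge r\sqrt V-\sigma_2$ whenever $2\pi\epsilon<e^{-(r+\sqrt2)^2/2}$, which gives the limit. If $V=0$, take $t=u=0$ to get $-\sigma_2\le\vartheta_\sigma(\epsilon)\le0$ for small $\epsilon$.

*Part 2.* Suppose (2) is at most $s$ with probability at least $1-\epsilon$. If $u+u'<1-\epsilon$, that event intersects $\{N_1>\Phi^{-1}(u),\,N_2>\Phi^{-1}(u')\}$. This gives the lower bound.

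For the upper bound, let $U$ be uniform on $(0,1)$, let $0<t<1$, and set

$$N_1=\Phi^{-1}(U),\qquad N_2=\begin{cases}\Phi^{-1}(1-t-U),&U<1-t,\\N_1,&\text{otherwise.}\end{cases}\tag{31}$$

The choice $t=\epsilon$ attains the formula.

When $\sigma_1=\sigma_2$, note that $-\Phi^{-1}(u)-\Phi^{-1}(1-\epsilon-u)$ is the length of an interval of Gaussian measure $\epsilon$. The centered interval is the shortest, and its length is $2Q^{-1}(\frac{1-\epsilon}2)$.

*Part 3.* Let $s=\sigma_0Q^{-1}(\epsilon)$, and use (31) with small $t$. On $\{U<1-t\}$ we have $N_1+N_2\le0$. For fixed $B$, uniformly on $\{|N_1|\le B\}$,

$$N_1+N_2=-\frac t{\varphi(N_1)}+o(t).$$

The probability that (2) exceeds $s$ is therefore at most

$$\epsilon+t-2Bt\,\frac{\sigma_1}{\sigma_0}\,\varphi\Big(\frac s{\sigma_0}\Big)+o(t).$$

This is less than $\epsilon$ for large $B$ and small $t$. Since (2) has a continuous law, $\vartheta_\sigma(\epsilon)<s$. ∎
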